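\documentclass[preprint, authoryear]{elsarticle}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newdefinition{alg}{Algorithm}[section]
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Separating Orbits of Compact Groups in Time Nearly Exponential in the Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General methods for separating the orbits of a group take time exponential in its dimension. We show that for compact groups the dimension can be replaced by the rank, up to logarithmic factors. For a compact connected Lie group of rank $r$, acting on $\R^D$ with weights bounded by $N$, we construct semialgebraic invariant functions that separate all orbits. They can be evaluated exactly and deterministically in time $2^{r\,\mathrm{polylog}(rDN)}$ times a polynomial in the input length. In particular, the worst-case cost of orthogonal or unitary equivalence of tensors of fixed order in dimension $n$ falls from $2^{O(n^2)}$ to $2^{n\,\mathrm{polylog}\,n}$. The proof shows that every tensor, however degenerate, can be put in normal form by a formula of quasi-polynomial degree in nearly linearly many unknowns.
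\end{abstract}

\maketitle
\tableofcontents

%----------------------------------------------------------------------------

\section{Introduction}
\subsection{Background}

Let a group act linearly on a vector space. A basic task of invariant theory is to find invariant functions that tell the orbits apart and are cheap to evaluate. \citet{Kadish} constructed such functions for every algebraic group, as straight line programs with a quasi-inverse. For a fixed group their length is polynomial in the dimension and degree of the representation. The exponent, however, grows with the dimension of the group, and in many applications the group grows with the input.

Compact groups supply the standard examples: equivalence of real tensors or polynomials under $O(n)$, and equivalence of quantum states under local unitary transformations. \citet{CGQTZ} study reductions among these problems. Efficient methods exist for compact tori \citep{BDMWW}, for tensors of order two \citep{Littlewood, Sergeichuk}, and for random tensors \citep{CEMQ}. For arbitrary tensors of order three, the best method we know of is to solve $g\cdot v=u$ for the entries of $g$ by real algebraic geometry \citep{BPR}. This takes time $2^{O(n^2)}$.

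Over a field with $q$ elements, the corresponding bound $q^{O(n^2)}$ was broken by \citet{Sun} and improved by \citet{IMQSZ}. Qiao and Zhang have since placed finite group isomorphism in polynomial time; see \citet{ZWZ} for an account and for the consequences for bilinear maps. These running times are powers of the size of the field, and they give nothing over $\R$. Over a finite field one can try every possible image of a vector. Over $\R$ the image is a tuple of unknowns, and one must also control the degree in those unknowns of everything computed afterwards.

%----------------------------------------------------------------------------

\subsection{Separating Orbits with Few Unknowns}

Let $K$ be a compact connected Lie group of rank $r\geq1$ acting linearly on $V=\R^D$. After passing to a finite cover, $K$ is a product of circles and simple groups. The action is given by rational matrices for a standard basis of the Lie algebra of each factor: the usual elementary basis for $\mathfrak{so}$, $\mathfrak{su}$ and $\mathfrak{sp}$, and a compact Chevalley basis for an exceptional factor. Let $N\geq1$ bound the absolute values of the weights of the circle factors. Throughout, $b$ is the bit length of the input, and algebraic numbers are given by minimal polynomials and isolating intervals.

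\begin{thm}\label{main}
There is a semialgebraic map $\kappa$ from $V$ to a real vector space with the following properties:
\begin{enumerate}
\item We have $\kappa(u)=\kappa(v)$ if and only if $K\cdot u=K\cdot v$.
\item One deterministic algorithm, given $K$, the action and $v\in\mathbb Q^D$, computes $\kappa(v)$ in time
\[ 2^{\,r\,(\log 4rDN)^{O(1)}}\, b^{O(1)}.\]
\end{enumerate}
The implied constants are absolute. In particular, equality of orbits can be decided within the same bound.
\end{thm}

The theorem reduces to the proof of the following statement about tensors.

\begin{thm}\label{tensors}
To each list $\cT$ of tensors of order at most $d$ on $\R^n$ one can assign a point $\kappa(\cT)$ of its $O(n)$-orbit that depends only on the orbit. For rational $\cT$ it can be computed deterministically in time
\[ 2^{\,n\,(d+\log 2n|\cT|)^{O(1)}}\,b^{O(1)}.\]
\end{thm}

Here is the idea. Contracting $\cT$ with a few chosen vectors gives matrices, and any equivalence must respect the algebra they generate. The orthogonal matrices commuting with this algebra form a product of classical groups. We show that a largest factor not fixing $\cT$ can be cut down with a number of unknowns nearly proportional to its rank, unless most of it already fixes $\cT$. All the largest factors can be treated at once, so polylogarithmically many rounds suffice and the degrees stay small. In the end every large factor fixes $\cT$, and the small factors have few parameters in total.

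Two ingredients come from earlier isomorphism algorithms. Choosing vectors is the linear form of individualization in graph isomorphism \citep{LiQiao}. Treating slices of high and low rank separately, with a lemma of \citet{Flanders} for the latter, follows \citet{Sun} and \citet{IMQSZ}. Our contribution is the descent in Section 3 and its parallel use in Section 4.

The paper has three parts. Section 2 defines programs that record the number of unknowns and the depth of a construction. Section 3 extracts from a tensor a matrix that breaks a substantial part of its apparent symmetry. Section 4 assembles these matrices into $\kappa$, bounds the complexity, and passes to arbitrary $K$.

%----------------------------------------------------------------------------

\section{Programs for Covariants}

\subsection{Straight Line Programs with Choices}

Fix $W=\R^n$ and a list $\cT$ of tensors on $W$ of order at most $d$, where $d\geq 2$. The inner product identifies tensors with multilinear forms, and tensors of order two with matrices. Write $P_U$ for the orthogonal projection onto a subspace $U$. Put
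\[ L=d+\log_2(2n|\cT|), \qquad \tO(x)=x\cdot L^{O(1)}.\]

A \emph{program} fills a sequence of registers, each holding an ordered list of tensors. The first two hold $\cT$ and the identity matrix. Each later register is filled from earlier ones by one of six instructions.
\begin{enumerate}
\item \emph{Contract.} Given several registers and a pairing of some slots, list the contractions obtained by taking one tensor from each register in all ways. Unpaired slots are kept, and choices lacking a paired slot are skipped.
\item \emph{Rearrange.} Concatenate two lists, select an interval of a list or its members of a given order, add up a list, or permute slots.
\item \emph{Compress.} Given matrices $x_0,\ldots,x_q$ and an integer $\lambda\geq0$, list the $n^2$ matrices $\sum_j(\lambda+l)^jx_j$ for $l=1,\ldots,n^2$.
\item \emph{Project.} Given a symmetric operator $A$ on some $W^{\otimes j}$, of a prescribed rank $s$, return the projection onto its image.
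\item \emph{Scale.} Multiply a list by a freely chosen real number.
\item \emph{Sample.} Given a projection of rank $s$ returned by (4), freely choose a vector in its image.
\end{enumerate}
Orders of tensors and numbers of operands are at most $L^C$, and lengths of lists and the integers $\lambda$ are at most $2^{L^C}$. Here $C$ is an absolute constant large enough for the constructions below. Thus an instruction is described by $\tO(1)$ bits.

The \emph{cost} of a program is the number of instructions plus the sum of the ranks $s$ over its sampling instructions. So a vector from a small subspace is cheap. The \emph{depth} is the length of the longest chain of dependent instructions. A \emph{run} is a set of free choices for which all prescribed ranks are correct, and its \emph{output} is the last register. We say that a tensor can be \emph{constructed} if it appears in some run of some program. Constructing a subspace means constructing its projection.

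In instruction (4), write the characteristic polynomial of $A$ as $X^af(X)$ with $\deg f=s$. The projection is then
\begin{equation}\label{proj}
1-\tau f(A), \qquad\text{where } \tau f(0)=1.
\end{equation}
The \emph{size} of a run is the largest absolute value or norm among its scalars, its samples and these numbers $\tau$. The runs of a given program with size at most $\rho$ form a compact set. Every instruction is equivariant, so $g\in O(n)$ carries a run on $\cT$ to a run of the same size on $g\cT$.

%----------------------------------------------------------------------------

\subsection{Standard Forms for Matrix Algebras}

By an \emph{algebra} we mean a unital subalgebra $\cA\subseteq\mathrm{End}(W)$ closed under transposition. We recall its structure. The space $W$ is the orthogonal sum of the isotypic components $W_c$ for $\cA$; call the indices $c$ \emph{classes}. For each class choose a minimal projection $\pi_c\in\cA$ with image $M_c\subseteq W_c$. Then $\F_c=\pi_c\cA\pi_c$ is $\R$, $\C$ or $\mathbb H$, and
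\[ m_c=\dim_{\F_c}M_c\]
is the multiplicity of the corresponding simple module in $W$. There are partial isometries $e_{c,i}\in\cA\pi_c$ such that $W_c$ is the orthogonal sum of the spaces $e_{c,i}M_c$. The orthogonal matrices commuting with $\cA$ form a group
\[ H=\prod_c H_c, \qquad H_c\cong O(m_c),\ U(m_c)\text{ or }Sp(m_c).\]
The factor $H_c$ acts on $M_c$ as the group of all $\F_c$-linear isometries, and it acts trivially on $W_c^\perp$.

A \emph{system of units} for $\cA$ is the list of the $e_{c,i}$ and of standard bases $\{\delta\}$ for the $\F_c$. Its \emph{shape} records $\F_c$, $m_c$ and $\dim W_c$ for every $c$. If the vectors $x_{c,l}$ form an $\F_c$-orthonormal basis of $M_c$, then the vectors $e_{c,i}\delta x_{c,l}$ form an orthonormal basis of $W$. In this basis the units have integer matrices depending only on the shape. Call this the \emph{standard system} of that shape.

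\begin{lem}\label{units}
From a constructed list of matrices one can construct a system of units for the algebra they generate, with cost $\tO(n)$ and depth $\tO(1)$.
\end{lem}

\begin{proof}
First, some $\lambda\leq n^2q$ makes compression preserve the span of $x_0,\ldots,x_q$. Indeed, in a basis of that span the coordinates of $\sum_j X^jx_j$ are linearly independent polynomials $f_1,\ldots,f_s$. Their Casorati determinant $\det(f_i(X+l))_{i,l\leq s}$ is therefore nonzero, and it has degree at most $n^2q$.

Adjoin the identity and all transposes to the list. Form all products of two members and compress, and repeat this $\lceil 2\log_2 n\rceil$ times. (Such doubling is used by \citet{FS}.) The result $b_1,\ldots,b_{n^2}$ spans the algebra $\cA$.

Suppose a symmetric $a\in\cA$ has an eigenprojection $\pi$ that is not minimal in $\cA$. Then some $\pi(b_j+b_j^T)\pi$ is not a multiple of $\pi$. Adding a small multiple of $b_j+b_j^T$ to $a$ then increases the number of distinct eigenvalues. Hence some combination of at most $n$ of these matrices has only minimal eigenprojections. We construct them by choosing the eigenvalues as scalars and applying instruction (4).

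Pick one eigenprojection $\pi_c$ in each class. For any other one $\pi$ in that class, some $\pi b_j\pi_c$ is nonzero, and it is then a real multiple of a partial isometry. The standard basis of $\F_c$ consists of combinations of at most four of the $\pi_cb_j\pi_c$. These last steps run in parallel.
\end{proof}

Within the same bounds we also construct the tensors $\sum_{i,\delta}e_{c,i}\delta\otimes e_{c,i}\delta$, one for each class.

%----------------------------------------------------------------------------

\section{Reducing Tensors to Matrices}

\subsection{Light and Heavy Tensors}

Put $\eps=1/(8d)$. In this section fix an algebra whose units have been constructed, and a class $c$ with $m=m_c\geq16d$. Write $M=M_c$ and $\F=\F_c$. For an $\F$-subspace $E\subseteq M$, let $G_E$ be the identity component of the subgroup of $H_c$ acting trivially on $M\cap E^\perp$. Call $E$ \emph{wide} if its codimension over $\F$ is at most $\eps m$.

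A tensor on $W$, or a list of tensors, is \emph{light} if it is fixed by $G_E$ for some wide $E$. Otherwise it is \emph{heavy}. We will use the following remark several times. For $\F$-subspaces $E,E'$ of codimension at most $2\eps m$,
\begin{equation}\label{contain}
G_{E'}\text{ fixes }P_E \quad\Longrightarrow\quad E'\subseteq E.
\end{equation}
Indeed, $E\cap E'\neq0$ and $G_{E'}$ acts irreducibly on $E'$.

\begin{lem}\label{union}
Given a constructed list of light tensors, one can construct, with cost $\tO(m)$ and depth $\tO(1)$, either
\begin{enumerate}
\item a wide subspace $E$ such that $G_E$ fixes the whole list, or
\item a heavy matrix, which is the projection onto a subspace of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cL$ be the whole list if that is light, and its shortest heavy initial segment otherwise. Then $\cL$ is fixed by some $G_E$, where $E$ has codimension at most $\eps m$ in the first case and at most $2\eps m$ in the second. Enlarge $E$ to be maximal with this property. In the second case $E$ is not wide, so $P_E$ is heavy by \eqref{contain}. It remains to construct $E$.

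Sample from $M$ a unit vector $y$ that lies in $E$. For $x\in M$ put
\[ \xi_x=\sum_{i,\delta}\left(e_{c,i}\delta x\otimes e_{c,i}\delta y-e_{c,i}\delta y\otimes e_{c,i}\delta x\right)\in \mathrm{Lie}(H_c),\]
and let $\xi_x$ act on tensors as a derivation. If $x\in E$, then $\xi_x\in\mathrm{Lie}(G_E)$ kills $\cL$. If $x\neq0$ is orthogonal to $E$, then $\xi_x$ and $\mathrm{Lie}(G_E)$ generate $\mathrm{Lie}(G_{E+\F x})$. By maximality, $\xi_x$ then does not kill $\cL$. Thus $E$ is the kernel of the quadratic form
\[ x\mapsto\sum_{S\in\cL}\Vert\xi_xS\Vert^2\]
on $M$. The matrix of this form is obtained with $\tO(1)$ instructions, and instruction (4) yields $P_E$.
\end{proof}

%----------------------------------------------------------------------------

\subsection{Two Classical Facts}

\begin{lem}[\citealp{Flanders}]\label{flanders}
Let $\alpha$ have maximal rank in a real vector space of linear maps. Then every $\beta$ in the space maps $\ker\alpha$ into $\mathrm{im}\,\alpha$.
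\end{lem}

\begin{proof}
Suppose $\alpha x=0$ and $\beta x\notin\mathrm{im}\,\alpha$. Let $\alpha x_1,\ldots,\alpha x_s$ be a basis of $\mathrm{im}\,\alpha$. For small $t\neq0$, the images of $x_1,\ldots,x_s,x/t$ under $\alpha+t\beta$ are independent, a contradiction.
\end{proof}

A \emph{trace} of a real tensor in $E^{\otimes w}$ is its contraction in two slots against one of the basis elements $\delta$ of $\F$.

\begin{lem}\label{harmonic}
Let $E$ be wide and $w\leq d$. Suppose $S\in E^{\otimes w}$ has all traces zero and vanishes on every $w$-tuple of pairwise $\F$-orthogonal vectors. Then $S=0$.
\end{lem}

\begin{proof}
Such tensors form a $G_E$-module. If it is nonzero, take an irreducible submodule of its complexification. By Weyl's description of traceless tensors, its highest weight $\lambda$ satisfies $\sum|\lambda_i|=w$ in the standard coordinates \citep{Weyl, GW}.

If a weight has an entry of absolute value at least two, moving one unit of that entry to a zero entry gives another weight, by the root string property. Since $G_E$ has rank greater than $w$, the submodule has a weight with $w$ entries $\pm1$ and the others zero. A tensor of this weight is a combination of products of $w$ vectors from pairwise orthogonal complexified $\F$-subspaces. So it lies in the complex span of the orthogonal tuples. It is also orthogonal to that span, which is a contradiction.
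\end{proof}

%----------------------------------------------------------------------------

\subsection{The Descent}

Say that a tensor has \emph{type} $(w,k)$, where $w+k\leq d$, if up to the order of its slots it lies in
\[ E^{\otimes w}\otimes Z_1\otimes\cdots\otimes Z_k.\]
Here $E$ must be wide, each $Z_i\subseteq W$ must be fixed pointwise by $G_E$ and have real dimension at most $8m$, and all these subspaces must have been constructed. A \emph{slice} of a tensor is its contraction with a vector in one slot.

\begin{prop}\label{descent}
From a constructed heavy tensor $S$ of type $(w,k)$ one can construct a heavy matrix, with cost $\tO(m)$ and depth $\tO(1)$. The matrix is supported on $M+Z_1+\cdots+Z_k$.
\end{prop}

\begin{proof}
It suffices to construct, within these bounds, either a heavy matrix or a heavy tensor with a smaller value of $2w+k$, since this step is repeated at most $2d$ times. In particular, whenever we apply Lemma \ref{union} we may assume its first outcome.

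A tensor with $w=0$ is light. If $S$ has order two we are done, and if it has order one then $S\otimes S$ is heavy. So assume $w\geq1$ and $w+k\geq3$.

\medskip
\noindent\emph{Case 1: $w\geq2$.} Write $S_z$ for the slice at $z$ in the third slot. Any one slice costs $O(m)$, so we may assume that all of them are light.

A \emph{pattern} consists of pairwise orthogonal $\F$-subspaces $B_1,\ldots,B_w\subseteq E$, each of dimension $\lfloor m/2d\rfloor>\eps m$, together with $B_{w+i}=Z_i$ for $i\leq k$. For $z\in B_3$ the slice $S_z$ restricts to a linear map
\[ \alpha_z\colon B_1\to(B_2\otimes B_4\otimes\cdots\otimes B_{w+k})^*.\]
Choose the pattern and $z$ so that $\alpha_z$ has the largest possible rank. We sample only $z$; the pattern is used for the analysis alone. Lemma \ref{union}, applied to $P_E$, $z$ and $S_z$, gives a wide $E'\subseteq E$ such that $G_{E'}$ fixes $z$ and $S_z$. We claim that
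\begin{equation}\label{vanish}
S(x_1,\ldots,x_{w+k})=0
\end{equation}
whenever $x_1,\ldots,x_w\in E'$ are pairwise $\F$-orthogonal and $x_{w+i}\in Z_i$.

Each of $B_1,\ldots,B_w$ meets $E'$ nontrivially, and $G_{E'}$ is transitive on orthonormal $w$-tuples in $E'$. Moving the pattern by $G_{E'}$ keeps $z$ in $B_3$ and preserves the rank of $\alpha_z$. So we may assume $x_i\in B_i$ for all $i$.

Take any $y_i\in B_i$ for $i\neq1,3$. The components in $E'$ of those $y_i$ with $i\leq w$ are $\F$-orthogonal to $x_1$. Hence some element of $G_{E'}$ negates $x_1$ and fixes every $y_i$. It also fixes $S_z$, so $S_z(x_1,y_2,y_4,\ldots)=0$. Thus $x_1\in\ker\alpha_z$. The same argument in the second slot shows that every member of $\mathrm{im}\,\alpha_z$ vanishes at $x_2\otimes x_4\otimes\cdots$. By Lemma \ref{flanders}, $\alpha_{x_3}(x_1)\in\mathrm{im}\,\alpha_z$. This proves \eqref{vanish}.

Put $U=E\cap E'^\perp$, and split $S$ into $2^w$ components according to $E=E'\oplus U$. One contraction instruction lists them all. Let $S'$ be the component with no slot in $U$. With respect to $E'$, the other components have types $(w-i,k+i)$ with $i\geq1$, and the traces of $S'$ have type $(w-2,k)$. If one of these tensors is heavy, we are done.

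Otherwise Lemma \ref{union}, applied to them and to $P_{E'}$, gives a wide $E''\subseteq E'$ whose group fixes them all. For $g\in G_{E''}$, the tensor $gS'-S'$ has zero traces and satisfies \eqref{vanish}. It is zero by Lemma \ref{harmonic}. So $G_{E''}$ fixes $S$, contrary to the assumption that $S$ is heavy.

\medskip
\noindent\emph{Case 2: $w=1$.} Put $E_0=E$, $X_0=Z_1\otimes\cdots\otimes Z_{k-1}$ and $Y_0=Z_k$. We construct decreasing chains of subspaces $E_i,X_i,Y_i$, with $E_i$ wide, such that the tensor $S_i$ obtained by projecting the first slot of $S$ onto $E_i$ satisfies
\[ S_i\in E_i\otimes X_i\otimes Y_i.\]
Each step will halve $s=\min(\dim X_i,\dim Y_i)$, which is at most $8m$ initially. We never reach $s=0$, because then $S_i=0$ and $G_{E_i}$ fixes $S$. So the process must stop with a heavy tensor within $O(\log m)$ steps.

Suppose $s=\dim Y_i$; in the other case exchange $X$ and $Y$. Each $y\in Y_i$ gives a linear map $S_i(y)\colon X_i\to E_i$. Sample $y_1,y_2,\ldots,y_h$ for as long as it is possible to increase the real dimension of
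\[ U=\textstyle\sum_j\mathrm{im}\,S_i(y_j)\]
by more than $s/2$. As $\dim_\R M\leq4m$, these samples cost $hs\leq8m$ in total. Now every map $(1-P_U)S_i(y)$ has rank at most $s/2$. Sample $y_0$ so that $\alpha=(1-P_U)S_i(y_0)$ has maximal rank, and put
\[ X_{i+1}=\mathrm{im}\,\alpha^T\alpha, \qquad Y_{i+1}=Y_i.\]
Then $\dim X_{i+1}\leq s/2$. By Lemma \ref{flanders}, every $S_i(y)$ maps $X_i\cap X_{i+1}^\perp$ into $U+\mathrm{im}\,S_i(y_0)$.

The tensors $S_i(y_0),\ldots,S_i(y_h)$ have type $(1,k-1)$, or type $(1,1)$ if $X$ and $Y$ were exchanged. If one is heavy, we stop. Otherwise Lemma \ref{union}, applied to them and to $P_{E_i}$, gives a wide $E_{i+1}\subseteq E_i$ whose group fixes them. That group acts trivially on $X_i$ and fixes no nonzero vector of $E_{i+1}$. So $E_{i+1}$ is orthogonal to $U+\mathrm{im}\,S_i(y_0)$, and $S_{i+1}\in E_{i+1}\otimes X_{i+1}\otimes Y_{i+1}$.

The program takes $y_0,\ldots,y_h$ in parallel, so each step has cost $\tO(m)$ and depth $\tO(1)$. In both cases, the assertion about the support is clear from the construction.
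\end{proof}

%----------------------------------------------------------------------------

\section{Separating Orbits}

\subsection{The Symmetry Breaking Algorithm}

Call a class $c$ of an algebra \emph{inert} if $m_c\geq16d$ and the identity component $H_c^0$ fixes $\cT$. Otherwise call it \emph{active}. The following procedure describes a program together with a run. We need only its existence, since Section 4.3 searches through all programs. The procedure keeps an upper bound $\mu$ on the active multiplicities. A \emph{top} class is an active class with $m_c>(1-\eps)\mu$.

\begin{alg}\label{break}
\mbox{}
\begin{enumerate}
\item Set $\cA:=\R\cdot1$ and $\mu:=n$.
\item IF $(1-\eps)\mu<16d$, THEN output a system of units for $\cA$ and STOP.
\item IF there is no top class, THEN set $\mu:=(1-\eps)\mu$ and GOTO (2).
\item For each inert class $c$, sample $d$ vectors $x\in M_c$ that are $\F_c$-orthonormal. List the \emph{components} of $\cT$: in each slot of each tensor, in all possible ways, either apply some $e_{c,i}^T$ with $c$ active, or contract with some $e_{c,i}\delta x$ with $c$ inert.
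\item For all top classes $c$ in parallel, construct a matrix $a_c$ as follows. If some component is heavy for $c$, take the matrix given by Proposition \ref{descent}. Otherwise apply Lemma \ref{union} to the list of components and take the resulting projection.
\item Replace $\cA$ by the algebra generated by $\cA$ and all $a_c$, using Lemma \ref{units}. GOTO (3).
\end{enumerate}
\end{alg}

Steps (4) and (5) need two comments. First, every slot of a component lies in the space $M_{c'}$ of an active class $c'$. For a top class $c$ this space has real dimension at most $4\mu\leq8m_c$. So each component has a type for $c$, with $E=M_c$, and Proposition \ref{descent} applies.

Second, a tensor fixed by the groups $H_c^0$ of all inert classes is determined by its components. This holds because $H_c^0$ can move any $d$ vectors of $M_c$ into the $\F_c$-span of the samples. Applying this to $g\cT-\cT$, we see that an element $g$ of an active factor fixes $\cT$ if it fixes the components. Therefore
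\begin{equation}\label{alternative}
\text{$a_c$ is heavy for $c$,\quad or\quad $a_c=P_E$ with $E$ wide and $G_E$ fixing $\cT$.}
\end{equation}

\begin{prop}\label{structure}
Algorithm \ref{break} has cost $\tO(n)$ and depth $\tO(1)$. Every class of the final algebra with $m_c\geq32d$ is inert.
\end{prop}

\begin{proof}
One pass through steps (4)--(6) has depth $\tO(1)$. Its cost is $\tO(n)$, since $\sum m_c\leq n$. Let $\cA'$ be the new algebra and $H'\subseteq H$ its group.

All $a_c$ are supported on active classes, so the inert classes survive unchanged. Say that a class $c'$ of $\cA'$ \emph{meets} a class $c$ of $\cA$ if $W_{c'}$ is not orthogonal to $W_c$. In that case the simple $\cA'$-module of class $c'$ contains the simple $\cA$-module of class $c$, and $M_{c'}$ embeds in $M_c$ as an $H'$-module. Hence
\begin{equation}\label{meets}
\sum_{c'\text{ meets }c}m_{c'}\leq m_c, \qquad m_{c'}\dim_\R\F_{c'}\leq m_c\dim_\R\F_c.
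\end{equation}
In particular $\mu$ still bounds the active multiplicities. At the end $\mu<32d$, which gives the second assertion.

Define the \emph{weight} of $\cA$ to be $\sum\dim_\R\F_c$, summed over the top classes. It is at most $n$. We claim that each pass at least halves it.

Let $c'$ be a top class of $\cA'$. By \eqref{meets}, each class $c$ that it meets is a top class with $m_{c'}>m_c/2$. So $c$ is met by no other top class of $\cA'$, and $\dim\F_{c'}\leq\dim\F_c$. The claim follows unless some such $c'$ meets exactly one class $c$ and has $\dim\F_{c'}=\dim\F_c$.

Suppose this happens. Then $W_{c'}\subseteq W_c$ and $H'_{c'}\subseteq H_c$. The $\F_c$-subspace $E'=M_c\cap W_{c'}$ is a sum of copies of $M_{c'}$, and there is room for only one. Thus $\dim_{\F_c}E'=m_{c'}>(1-\eps)m_c$, and $E'$ is wide. The identity component of $H'_{c'}$ lies in $G_{E'}$ and has the same dimension, so the two are equal. It follows that $G_{E'}$ fixes $a_c\in\cA'$. By \eqref{alternative} and \eqref{contain}, $E'\subseteq E$ for some $E$ such that $G_E$ fixes $\cT$. So $c'$ is inert, a contradiction.

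Each value of $\mu$ therefore needs at most $1+\log_2n$ passes. There are $O(d\log 2n)$ values of $\mu$, so there are $\tO(1)$ passes in all.
\end{proof}

%----------------------------------------------------------------------------

\subsection{The Separating Function}

Call a program \emph{short} if it obeys the bounds on cost and depth in Proposition \ref{structure}. These depend only on $n$, $d$ and $|\cT|$. For a shape $\sigma$, let $H_\sigma$ be the group of the standard system. Let $S_\sigma\subseteq H_\sigma$ be the product of the groups $SO(m_c)$, $SU(m_c)$ or $Sp(m_c)$ over the classes with $m_c\geq32d$.

Define $\cN(\cT)$ to be the set of pairs $(\rho,h^{-1}\cT)$, with $\rho\geq0$ and $h\in O(n)$, such that for some shape $\sigma$:
\begin{enumerate}
\item some run of a short program on $\cT$, of size at most $\rho$, has an output $A$ for which $h^{-1}Ah$ is the standard system of shape $\sigma$;
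\item the group $S_\sigma$ fixes $h^{-1}\cT$.
\end{enumerate}

\begin{prop}\label{invariant}
The set $\cN(\cT)$ depends only on the orbit of $\cT$, and it has a lexicographically least element.
\end{prop}

\begin{proof}
For $g\in O(n)$, transport each run by $g$ and replace $h$ by $gh$. This gives $\cN(g\cT)=\cN(\cT)$. The set is nonempty by Proposition \ref{structure}. There are finitely many short programs and shapes, so the part with $\rho\leq\rho_0$ is compact for every $\rho_0$.
\end{proof}

Let $\kappa(\cT)$ be the tensor part of the least element. It lies in the orbit of $\cT$ and is constant on that orbit, so it separates orbits. It is semialgebraic by its definition.

%----------------------------------------------------------------------------

\subsection{Complexity Bounds}

We use two results from \citet[Chapters 13 and 14]{BPR}. Consider a bounded number of integer polynomials in $t$ variables, of degree at most $\Delta\geq2$ and with coefficients of bit length at most $\beta$. First, their real zero set, if nonempty, contains a point of norm at most $2^{\beta\Delta^{O(t)}}$. Second, from a formula in their signs, existential quantifiers on all variables or all but one can be eliminated in time $\Delta^{O(t)}\beta^{O(1)}$.

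The definition of a least element has alternating quantifiers, and eliminating them would square $t$ in the exponent. The next lemma avoids this.

\begin{lem}\label{lex}
Let $Q,f_1,\ldots,f_p\in\mathbb Z[z_1,\ldots,z_t]$ have degree less than $2\Delta$ and coefficients of bit length at most $\beta$. Suppose $Q\geq0$ has a nonempty bounded real zero set. The lexicographic minimum $(y_1,\ldots,y_p)$ of $(f_1,\ldots,f_p)$ on this set can be computed in time $2^{O(t\log^2(t\Delta))}(p\beta)^{O(1)}$.
\end{lem}

\begin{proof}
We first bound the answer. Fix a ball with the zero set in its interior. For positive $\eta_1,\ldots,\eta_{p+1}$, minimize on this ball the function
\[ F=Q+\eta_1\Big(f_1+\eta_2\Big(f_2+\cdots+\eta_p\Big(f_p+\eta_{p+1}\sum_i z_i^{2\Delta}\Big)\cdots\Big)\Big).\]
Let $\eta_1\to0$, then $\eta_2\to0$, and so on, passing to subsequences. The minimizers converge to a point $z^*$ at which the lexicographic minimum is attained. For small $\eta_1$ they are interior, so they are critical points of $F$.

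The leading monomial of $\partial F/\partial z_i$ is $z_i^{2\Delta-1}$. Hence these derivatives define an algebra of dimension $(2\Delta-1)^t$ over $\mathbb Q(\eta)$. Let $g$ be an integer linear combination of the $f_j$. Take the characteristic polynomial of multiplication by $g$ and clear denominators. The result $P(X,\eta)$ vanishes at the value of $g$ at every critical point. Take its lowest nonzero coefficient in $\eta_1$, then the lowest coefficient of that in $\eta_2$, and so on. We obtain a nonzero integer polynomial of degree less than $(2\Delta)^t$ vanishing at $g(z^*)$.

Thus $\mathbb Q(y_1,\ldots,y_p)$ has degree less than $(2\Delta)^t$. Reducing a monomial by the derivatives takes $O(t\Delta)$ rounds, each lowering the total degree. So for $g=f_j$ the coefficients of $P$ have bit length $\Delta^{O(t)}(p\beta)^{O(1)}$. The same bound holds for the minimal polynomial of $y_j$.

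Now compute the $y_j$ in order. Write $y_1,\ldots,y_{j-1}$ as polynomials in a primitive element $\theta$, chosen as a small integer combination of them. By the bounds just proved and polynomial-time factorization, this takes time $\Delta^{O(t)}(p\beta)^{O(1)}$. Introduce $O(t\log\Delta)$ variables for $\theta,\theta^2,\theta^4,\ldots$, related by quadratic equations. In these variables the minimal polynomial of $\theta$ and the expressions for the $y_i$ have degree $O(t\log\Delta)$. Combine these equations with
\[ Q=0,\qquad f_i=y_i\quad(i<j),\qquad f_j=X\]
into one sum of squares, and add an isolating interval for $\theta$. Eliminate every variable but $X$. The least solution is $y_j$.
\end{proof}

\begin{proof}[of Theorem \ref{tensors}]
We describe $\cN(\cT)$ by $2^{\tO(n)}$ polynomial systems, each in $\tO(n)$ variables and of degree $2^{\tO(1)}$. There are $2^{\tO(n)}$ short programs and shapes. Fix one of each.

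\emph{The run.} Use one variable for each scalar and one for each $\tau$ in \eqref{proj}. A sample from a projection $P$ of rank $s$ can be written as $P\zeta$, where $\zeta$ is supported on $s$ coordinates. Use $s$ variables for $\zeta$, and try all supports. This gives $2^{\tO(n)}$ possibilities in total. Every register is now a list of polynomials in $\tO(n)$ variables. An instruction multiplies degrees by at most $2^{\tO(1)}$, and the depth is $\tO(1)$. So all degrees are $2^{\tO(1)}$, and likewise all coefficients have bit length $2^{\tO(1)}b^{O(1)}$. The symmetry and rank of each operator in instruction (4) are expressed by equations, the rank through its characteristic polynomial. The bound on the size is expressed with $\tO(n)$ slack variables.

\emph{The matrix $h$.} Suppose the output $A$ is a system of units of shape $\sigma$. For each class choose $m_c$ columns $x_{c,l}$ of $\pi_c$ that form an $\F_c$-basis of $M_c$. There are $2^{\tO(n)}$ choices to try. Apply the Gram--Schmidt process to the vectors $e_{c,i}\delta x_{c,l}$, ordered first by $(c,l)$. This gives $h_0\in O(n)$ such that $h_0^{-1}Ah_0$ is standard. By the determinantal formula for Gram--Schmidt, each column of $h_0$ is a polynomial of degree $O(n)$ in these vectors, multiplied by one new normalizing variable.

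Every $h$ that standardizes $A$ lies in $h_0H_\sigma$. Let $T_\sigma\subseteq H_\sigma$ be the product of the whole factors with $m_c<32d$ and, in each other factor, the unit scalars acting on the first coordinate. Then $H_\sigma=T_\sigma S_\sigma$, and $T_\sigma$ is described by $O(dn)$ variables. If $h=h_0ts$ with $t\in T_\sigma$ and $s\in S_\sigma$, condition (2) gives $h^{-1}\cT=(h_0t)^{-1}\cT$. So we lose no point of $\cN(\cT)$ by requiring $h=h_0t$. Orthogonality of $h$ and conditions (1) and (2) are polynomial equations, the last through the Lie algebra of $S_\sigma$.

\emph{Solving the systems.} Replace each system by the sum of the squares of its equations. Written densely, it has $2^{\tO(n)}$ terms. Some system is solvable, so some point of $\cN(\cT)$ has $\rho\leq\rho_0$, for a computable integer $\rho_0$ of bit length $2^{\tO(n)}b^{O(1)}$.

We may confine the other variables to a ball whose radius has bit length of the same order, without losing any point with $\rho\leq\rho_0$. Indeed, the principal $s\times s$ minors of a rank $s$ projection on $\R^k$ sum to one. Some principal submatrix therefore has least eigenvalue at least $k^{-s}$, and on its support we can take $\Vert\zeta\Vert\leq k^s\rho_0$. Similarly, choosing the columns $x_{c,l}$ greedily makes each Gram--Schmidt residual have length at least $n^{-1/2}$. This bounds the normalizing variables by $n^{O(n)}$.

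Impose the ball with one more slack variable, and discard the unsolvable systems. Apply Lemma \ref{lex} to each remaining system, with the coordinates of $(\rho,h^{-1}\cT)$ as the $f_j$ after clearing denominators. The least result gives $\kappa(\cT)$. The total time is $2^{\tO(n)}b^{O(1)}$.
\end{proof}

%----------------------------------------------------------------------------

\subsection{Arbitrary Compact Connected Groups}

Write $K=K_0\times K_1$, where $K_1$ is the product of the simple factors of rank greater than $10\log_2(2D)$. These factors are classical. Let $W$ be the sum of their natural real modules and one trivial line, so that $n=\dim W\leq4r+1$.

\begin{lem}\label{embed}
The $K_1$-equivariant linear maps $V\to W^{\otimes j}$ with $0\leq j\leq\log_2D$ have no common nonzero kernel vector.
\end{lem}

\begin{proof}
Consider an irreducible complex module of dimension $D'\leq D$ for one factor of $K_1$. Write its highest weight $\lambda$ in standard coordinates. In type $A$, shift $\lambda$ so that its most frequent entry is zero. Counting Weyl conjugates shows that $\lambda$ has at most $1+\log_2D$ nonzero entries. In particular some entry is zero, so all entries are integers.

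Move units to zero entries as in the proof of Lemma \ref{harmonic}. Each move gives a weight with one more nonzero entry. A weight with $j$ nonzero entries and at least as many zero entries has at least $2^j$ conjugates. So the zero entries never run out, and the process ends with $|\lambda|=\sum|\lambda_i|$ nonzero entries. Hence $2^{|\lambda|}\leq D'$.

The module occurs in the tensor power of order $|\lambda|$ of the complexified natural real module. Taking tensor products over the factors, every irreducible $K_1$-submodule of $V\otimes\C$ occurs in $(W\otimes\C)^{\otimes j}$ for some $j\leq\log_2D$. Real and imaginary parts of the resulting maps prove the lemma.
\end{proof}

\begin{proof}[of Theorem \ref{main}]
Let $J$ be the list of projections onto the summands of $W$, together with their complex and quaternionic structures. Let $\omega$ be the list of the real or complex volume forms of the orthogonal and unitary summands, including the trivial line. Regard these forms as elements of the exterior algebra of $W\otimes\C$. The stabilizer of $(J,\omega)$ in $O(n)$ is exactly the image of $K_1$.

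Compute a rational basis $\{\varphi\}$ for the maps in Lemma \ref{embed}, by linear algebra. Put $\cT(v)=(J,(\varphi(v))_\varphi)$. For this list $L=(\log 4rD)^{O(1)}$. Define $\kappa(v)$ to be the lexicographically least triple
\[ \left(\rho,\ h^{-1}\cT(kv),\ h^{-1}\omega\right),\]
where $k\in K_0$ and $(\rho,h)$ satisfies conditions (1) and (2) of Section 4.2 for $\cT(kv)$. As in Proposition \ref{invariant}, the least triple exists and is $K$-invariant.

If $\kappa(u)=\kappa(v)$, then some $g\in O(n)$ takes $(\cT(ku),\omega)$ to $(\cT(k'v),\omega)$, with $k,k'\in K_0$. This $g$ fixes $J$ and $\omega$, so it comes from some $k_1\in K_1$. By Lemma \ref{embed}, $k_1ku=k'v$. Thus $\kappa$ separates orbits.

The computation in Section 4.3 needs two changes. The first is to append the $2^{O(n)}$ coordinates of $h^{-1}\omega$, which have degree at most $n$ in $h$. Restricting $h$ to $h_0T_\sigma$ is still harmless. Indeed, $S_\sigma$ is connected and semisimple and fixes $h^{-1}J$, so it also fixes $h^{-1}\omega$.

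The second change is to add variables for $k$. The group $K_0$ is a product, in a fixed order, of $O(\dim K_0)=O(r\log 2D)$ circle subgroups generated by basis elements. For the classical factors this is the usual reduction by Givens rotations. For each of the five exceptional groups a fixed number of circles suffices. Each circle acts on $V$ by a matrix of polynomials of degree $O(D+N)$ in a cosine and a sine, which we find by interpolation at the eigenvalues.

The systems therefore have $r(\log 4rDN)^{O(1)}$ variables and degree $2^{(\log 4rDN)^{O(1)}}$. Lemma \ref{lex} gives the stated running time.
\end{proof}

%----------------------------------------------------------------------------

\section{Conclusion}

The orbits of any representation of a compact connected group can be separated by invariant functions whose cost is exponential in the rank, up to logarithmic factors in the exponent. No genericity or numerical condition is required of the input. Taking $K=U(n_1)\times\cdots\times U(n_k)$, with $n=\sum n_i$ and $k$ fixed, decides local unitary equivalence of pure or mixed $k$-partite states in time $2^{n\,\mathrm{polylog}\,n}b^{O(1)}$. Theorem \ref{tensors} also covers disconnected groups defined as stabilizers of tensors, since those tensors can be added to the list.

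We have not proved the same bound for all the algebraic groups treated by Kadish. For a complex reductive group, Theorem \ref{main} does separate the orbits of vectors that have minimal length in their orbits, because such vectors are equivalent exactly when they are equivalent under a maximal compact subgroup \citep{KN}. For other vectors our use of orthogonal complements breaks down, and we leave that case open.

%----------------------------------------------------------------------------

\end{document}
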